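\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sobolev spaces for Dirichlet forms]{Sobolev spaces for Dirichlet forms and $H=W$ after a change of measure}
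\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hinz, R\"ockner and Teplyaev associated $L_p$-spaces of vector fields with a regular Dirichlet form and an energy dominant measure, and proved under additional hypotheses that the gradient is closable for $2\le p<\infty$. We show that for every regular symmetric Dirichlet form, local or not, an arbitrarily small enlargement of a finite energy dominant measure yields closability and the Meyers--Serrin identity $H=W$ for all $1\le p<\infty$. In fact, every weakly differentiable function is approximated by one sequence of core functions along which all Orlicz energies converge. The proof rests on a change of measure that gives countably many monotone quasilinear equations solutions with bounded gradients. An application to SPDE for all $1<p<\infty$ and several counterexamples are included.
\end{abstract}
\maketitle
\tableofcontents

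\section{Introduction and setup}\label{S:Intro}

The subject of this paper is the scale of first order Sobolev spaces generated by a regular Dirichlet form. Building on work of Cipriani and Sauvageot \cite{CS03} and Eberle \cite{Eb99}, Hinz, R\"ockner and Teplyaev \cite{HRT} represented the space of $1$-forms as a direct integral over an energy dominant measure $m$. This gives $L_p$-spaces of vector fields and a gradient $\partial$ with values in them. They proved that $\partial$ is closable for $2<p<\infty$ if $m$ is finite, the form is closable in $L_2(X,m)$ and suitable cores exist, \cite[Theorem 6.1]{HRT}. For local forms that are irreducible, transient or induced by a resistance form they constructed a measure with these properties, \cite[Sections 5 and 7]{HRT}. Their results on SPDE, which need $p\ge2$, are formulated in the resulting spaces $H_0^{1,p}$.

Hinz, Koch and Meinert \cite[Theorem 2.1]{HKM} reached $1<p<2$ for strongly local forms by assuming a dense set of functions with bounded gradient and bounded Laplacian. Under this assumption they also defined distributional gradients. Kuwae \cite{Kuw} allows different measures for functions and gradients; he takes closability as a hypothesis and verifies it for $p\ge2$ and finite measures. Both he and Beznea, Beznea and R\"ockner \cite{BBR} consider all finite energy functions in $L_p$ with $p$-integrable gradient. These can form a strictly larger space than the closure of a core. We are not aware of a general result that reconciles the definitions.

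We prove that one choice of measure settles these questions for all exponents and all regular Dirichlet forms. Any finite energy dominant measure can be enlarged, by an absolutely continuous measure of arbitrarily small mass, so that $\partial$ is closable and
\[H_0^{1,p}=W^{1,p}=\{u\in W^{1,1}: \text{$u$ and $|\partial u|$ are $p$-integrable}\},\qquad 1\le p<\infty.\]
Here $H_0^{1,p}$ is the closure of the continuous, compactly supported functions with bounded gradient, and $W^{1,p}$ is defined by integration by parts. Our main result, Theorem \ref{T:main}, says more. For each $u\in W^{1,1}$ there is a single approximating sequence $(u_n)_n$ of such functions with
\[\int_X\Phi(|\partial u_n|)\,dm\longrightarrow\int_X\Phi(|\partial u|)\,dm\]
for every Young function $\Phi$, whatever its growth. This covers $p=\infty$, and it excludes the Lavrentiev phenomenon for all these functionals. No locality, irreducibility, transience, volume doubling or Poincar\'e inequality is assumed.

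In Euclidean space such statements come from mollification, \cite{MS64}. They can fail in the presence of a weight, see Zhikov \cite{Zh98} and Di Marino and Speight \cite{DMS}. On metric measure spaces the corresponding independence of $p$ is known under doubling and a $(1,1)$-Poincar\'e inequality, under a Riemannian lower Ricci bound \cite{GH}, and under the bounded interpolation property; see Gigli and Nobili \cite{GN} and their references. A general Dirichlet form offers none of these tools.

Closability is the easy part. It follows from the device, used in \cite{Ku89,Hino10,HRT}, of bounding countably many gradients by adding their energy measures to $m$. For $H=W$ we want to bound the gradients of solutions to nonlinear equations in the same way, but these solutions change when $m$ does. We therefore solve for the functions and the measure together, and observe that the coupled system is again monotone. The outcome, Theorem \ref{T:PDE}, may be seen as a nonlinear Kusuoka measure. A self-consistent density also appears in the change of density theorem of Lewis \cite{Le78} for finite dimensional subspaces of $L_p$. A counting argument then shows that countably many equations are enough to control all Young functions.

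The change of measure cannot be omitted. For a prescribed measure, closability may fail for every $p<2$, and $H=W$ may be destroyed by an arbitrarily small enlargement. Moreover, there are Dirichlet forms for which no measure yields an $L_p$-Hodge decomposition with $p\neq2$.

We now fix the setup. Let $X$ be a locally compact separable metric space, $\mu$ a Radon measure of full support, and $(\cE,\cF)$ a regular symmetric Dirichlet form on $L_2(X,\mu)$. Put $\cC:=\cF\cap C_c(X)$. The energy measures are given by
\[2\int_Xf\,d\Gamma(g,h)=\cE(fg,h)+\cE(fh,g)-\cE(gh,f),\qquad f,g,h\in\cC,\]
and we write $\Gamma(g):=\Gamma(g,g)$ and $\cE(g):=\cE(g,g)$. A \emph{smooth contraction} is a bounded function $T\in C^\infty(\mathbb R)$ with $T(0)=0$ and $|T'|\le1$. The Beurling--Deny formula and the chain rule \cite[Section 3.2]{FOT} give
\begin{equation}\label{E:basic}
\tfrac12\cE(u)\le\Gamma(u)(X)\le\cE(u)\quad\text{and}\quad\Gamma(T(u))\le\Gamma(u),\qquad u\in\cC.
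\end{equation}
A measure is \emph{energy dominant} if all $\Gamma(u)$, $u\in\cC$, are absolutely continuous with respect to it. The following data are fixed throughout.

\begin{assumption}\label{A:data}\mbox{}
\begin{enumerate}
\item[(i)] $m_0$ is a finite energy dominant measure.
\item[(ii)] $\nu_0$ is a finite measure of full support such that $(\cE,\cC)$ is closable in $L_2(X,\nu_0)$. The domain of the closure is denoted by $\cF_0$.
\item[(iii)] $\cA\subset\cC$ is a vector space, dense in $\cF_0$ and stable under smooth contractions.
\end{enumerate}
\end{assumption}

\begin{examples}\label{Ex:data}
Such data exist for every regular Dirichlet form. One may always take $\cA=\cC$. Condition (ii) holds for any finite $\nu_0$ with $\mu\ll\nu_0$, because the energies of an $\cE$-Cauchy sequence tending to zero $\mu$-a.e.\ tend to zero, \cite[Theorem 1.5.2]{FOT}.
\begin{enumerate}
\item[(i)] For the setting of \cite{HRT} let $\nu_0=m_0=\widetilde m$, where $\widetilde m$ is the finite energy dominant measure of \cite[Lemma 2.2]{HRT}. It satisfies $\mu\ll\widetilde m$.
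\item[(ii)] If $\mu$ is finite, we may take $\nu_0=\mu$ and let $m_0$ be minimal energy dominant in the sense of \cite{Hino10}, as in \cite{Kuw}. The two measures may be mutually singular, like the Hausdorff and Kusuoka measures on the Sierpinski gasket.
\end{enumerate}
\end{examples}

By \cite[Theorem 2.1]{HRT}, in which the support of the measure plays no role, the space of $1$-forms is the direct integral over $m_0$ of a measurable field $(\cH_x)_{x\in X}$ of separable Hilbert spaces. We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the scalar products and norms of the fibers, and $Du$ for the section representing the gradient of $u\in\cC$. Thus $|Du|^2m_0=\Gamma(u)$. A \emph{weight} is a function $w\in L_2(X,m_0)$ with $w\ge1$. With a weight we always associate
\[m:=w^2m_0\qquad\text{and}\qquad\partial u:=w^{-1}Du.\]
Then $|\partial u|^2m=\Gamma(u)$, so $\partial$ is the gradient of \cite{HRT} for the measure $m$.

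Let $\cL_p(m):=L_p(X,m,(\cH_x)_x)$ be the space of $p$-integrable sections. A measurable field of orthonormal bases identifies it with a complemented subspace of $L_p(X,m;\ell_2)$. Hence for $1\le p<\infty$ it is separable with dual $\cL_q(m)$, $1/p+1/q=1$, and uniformly integrable sequences in $\cL_1(m)$ have weakly convergent subsequences, \cite[Sections IV.1 and IV.2]{DU}. By (\ref{E:basic}), $D$ extends to a closed operator from $L_2(X,\nu_0)$ to $\cL_2(m_0)$ with domain $\cF_0$. We equip $\cF_0$ with the graph norm.

Section \ref{S:Sobo} introduces weak gradients and states the main theorem. The change of measure is constructed in Section \ref{S:PDE}, and the main theorem is proved in Section \ref{S:approx}. Section \ref{S:SPDE} treats SPDE, and Section \ref{S:counter} contains the counterexamples.

\section{Sobolev spaces of functions and vector fields}\label{S:Sobo}

Let $w$ be a weight. Functions will be integrated against a finite measure $\nu$ with
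\begin{equation}\label{E:nu}
\nu_0\le\nu\ll\nu_0.
\end{equation}
The cases of interest are $\nu=m$ in Examples \ref{Ex:data} (i) and $\nu=\mu$ in Examples \ref{Ex:data} (ii). Set
\[\cA_m:=\{u\in\cA:\partial u\in\cL_\infty(m)\}.\]
A section $b\in\cL_\infty(m)$ is a \emph{test field} if there is a function $\partial^\ast b\in L_\infty(X,\nu)$ such that
\begin{equation}\label{E:ibp}
\int_X\la b,\partial u\ra\,dm=-\int_Xu\,\partial^\ast b\,d\nu
\end{equation}
for all $u\in\cC$. The space of test fields is denoted by $\cV$.

\begin{lemma}\label{L:test}
For every $\eps>0$ there is a weight $w_\ast$ with $\int_X(w_\ast^2-1)\,dm_0<\eps$ such that, for all weights $w\ge w_\ast$ and all $\nu$ as in (\ref{E:nu}), the space $\cA_m$ is dense in $\cF_0$ and $\cV$ separates the points of $\cL_1(m)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the space of those $\eta\in\cL_2(m_0)$ for which the functional $u\mapsto\int\la\eta,Du\ra\,dm_0$ on $\cC$ has a bounded density with respect to $\nu_0$. It contains the orthogonal complement of $D\cC$. By (\ref{E:basic}) and \cite[Theorem 3.1.1]{FOT}, $\int|Du|^2dm_0$ is a Dirichlet form on $L_2(X,\nu_0)$. Let $(G_\alpha)_\alpha$ be its resolvent. For $f\in\cC$ the function $\alpha G_\alpha f$ is bounded, so $D(\alpha G_\alpha f)\in\mathcal S$, and these sections tend to $Df$ as $\alpha\to\infty$. Therefore $\mathcal S$ is dense in $\cL_2(m_0)$.

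Choose a sequence $(\zeta_k)_k$ of bounded sections separating the points of $\cL_1(m_0)$, and $\eta_{kj}\in\mathcal S$ with $\|\eta_{kj}-\zeta_k\|_{\cL_2(m_0)}\le2^{-j}$. Then $\eta_{kj}\to\zeta_k$ a.e.\ and $\sup_j|\eta_{kj}|\in L_2(X,m_0)$. Let $(\varphi_k)_k\subset\cA$ be dense in $\cF_0$ and put
\[w_\ast:=1+\sum_k\eps_k\Big(|D\varphi_k|+\sup_j|\eta_{kj}|\Big)\]
with sufficiently small $\eps_k>0$. If $w\ge w_\ast$, then $\varphi_k\in\cA_m$, and $\eta_{kj}/w$ is a test field bounded by $1/\eps_k$. Suppose that $\xi\in\cL_1(m)$ annihilates $\cV$. By dominated convergence $\int\la\zeta_k,w\xi\ra\,dm_0=0$ for all $k$. Since $w\xi\in\cL_1(m_0)$, we get $\xi=0$.
\end{proof}

Let $w\ge w_\ast$. For $1\le p\le\infty$ we define $W^{1,p}=W^{1,p}(X,\nu,m)$ as the space of all $u\in L_p(X,\nu)$ for which there is a section $\partial u\in\cL_p(m)$ satisfying (\ref{E:ibp}) for all $b\in\cV$. By the lemma this section is unique, and $W^{1,p}$ is a Banach space with norm
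\[\|u\|_{1,p}:=\|u\|_{L_p(X,\nu)}+\|\partial u\|_{\cL_p(m)}.\]
For $p<\infty$ let $H_0^{1,p}$ be the closure of $\cA_m$ in $W^{1,p}$. Since all test fields are used, $W^{1,p}$ inherits the boundary conditions of the Dirichlet form.

A \emph{Young function} is a convex lower semicontinuous function $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ that is finite near zero and not identically zero. The following is our main result.

\begin{theorem}\label{T:main}
For every $\eps>0$ there is a weight $w$ with the properties in Lemma \ref{L:test} and with $m(X)<m_0(X)+\eps$ such that the following holds for every $\nu$ as in (\ref{E:nu}). For each $u\in W^{1,1}$ there is a sequence $(u_n)_n\subset\cA_m$ which converges to $u$ in $W^{1,1}$ and satisfies
\[\lim_n\int_X\Phi(|u_n|)\,d\nu=\int_X\Phi(|u|)\,d\nu,\qquad
\lim_n\int_X\Phi(|\partial u_n|)\,dm=\int_X\Phi(|\partial u|)\,dm\]
in $[0,\infty]$, simultaneously for all Young functions $\Phi$.
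\end{theorem}

\begin{corollary}\label{C:HW}
Let $m$ be as in Theorem \ref{T:main}.
\begin{enumerate}
\item[(i)] For every $1\le p<\infty$ the operator $(\partial,\cA_m)$ from $L_p(X,\nu)$ to $\cL_p(m)$ is densely defined and closable, and $H_0^{1,p}=W^{1,p}$.
\item[(ii)] If $u\in W^{1,\infty}$, then $u_n\to u$ and $\partial u_n\to\partial u$ weakly$^\ast$, and $\|u_n\|_{1,\infty}\to\|u\|_{1,\infty}$.
\item[(iii)] For $1\le q<\infty$ let $\partial_q^\ast$ be the maximal operator from $\cL_q(m)$ to $L_q(X,\nu)$ for which (\ref{E:ibp}) holds with all $u\in\cA_m$. Then $\cV$ is dense in $\cL_q(m)$ and is a core for $\partial_q^\ast$.
\end{enumerate}
\end{corollary}

\begin{proof}
The weak gradient is a closed extension of $(\partial,\cA_m)$. Convergence in measure together with convergence of the $L_p$-norms implies convergence in $L_p$. So the choice $\Phi(t)=t^p$ shows that $\cA_m$ is dense in $W^{1,p}$ and that its closure in $L_p(X,\nu)$ contains $\cC$. For (ii) use the Young functions that vanish on an interval $[0,t]$ and are infinite beyond it.

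In (iii), density holds because $\cV$ separates the points of $\cL_1(m)$. A functional annihilating $\{(\partial^\ast b,b):b\in\cV\}$ is given by a pair $(u,\partial u)$ with $u\in W^{1,p}$, $1/p+1/q=1$. By (i) or (ii) it annihilates the whole graph of $\partial_q^\ast$.
\end{proof}

\begin{remark}
The domain $\cF^{(\nu)}$ of the closure of $(\cE,\cC)$ in $L_2(X,\nu)$ lies between $H_0^{1,2}$ and $W^{1,2}$, so it equals both. Similarly, the space $\{u\in\cF^{(\nu)}\cap L_p(X,\nu):\partial u\in\cL_p(m)\}$ used in \cite{BBR,Kuw} lies between $\cA_m$ and $W^{1,p}$. Hence its closure is $H_0^{1,p}$, and the closability hypothesis of \cite{Kuw} holds for all $p\ge1$. If $m_0$ is minimal energy dominant, so is $m$.
\end{remark}

We conclude this section with the elementary case $p=1$. Weak compactness in $\cL_1(m)$ and Mazur's lemma give the following principle.
\begin{enumerate}
\item[(M)] If $(u_n)_n\subset W^{1,1}$ converges to $u$ in $L_1(X,\nu)$ and $(|\partial u_n|)_n$ is uniformly integrable, then $u\in W^{1,1}$, and there are convex combinations $u_n'$ of $u_n,u_{n+1},\dots$ that converge to $u$ in $W^{1,1}$.
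\end{enumerate}
Note also that $\nu$ and $\nu_0$ define the same convergence in measure.

\begin{lemma}\label{L:W11}
Let $w\ge w_\ast$ and $u\in W^{1,1}$.
\begin{enumerate}
\item[(i)] The function $u$ is the $W^{1,1}$-limit of a sequence in $\cA_m$. If $u$ is bounded, the sequence can be chosen uniformly bounded.
\item[(ii)] The function $u$ is a $W^{1,1}$-limit of bounded functions $u'$ with $|u'|\le|u|$ and $|\partial u'|\le|\partial u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of the weak gradient in $L_1(X,\nu)\times\cL_1(m)$ is by definition the bi-annihilator of the graph of $(\partial,\cC)$. Hence $\cC$ is dense in $W^{1,1}$. Given $\varphi\in\cC$, take $\varphi_n\in\cA_m$ converging to $\varphi$ in $\cF_0$ and a smooth contraction $T$ with $T(\varphi)=\varphi$. Applying (M) to $(T(\varphi_n))_n$, we see that $\cA_m$ is dense as well.

Now let $u_n\in\cA_m$ converge to $u$ in $W^{1,1}$, and let $T$ be any smooth contraction. We have $|\partial T(u_n)|\le|\partial u_n|$. By (M), $T(u)$ is the limit of a uniformly bounded sequence in $\cA_m$, and $|\partial T(u)|\le|\partial u|$. For bounded $u$ we can arrange $T(u)=u$, which completes (i). For (ii) apply (M) to $(T_k(u))_k$, where $T_k$ is a smooth contraction equal to the identity on $[-k,k]$.
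\end{proof}

\section{Change of measure and quasilinear PDE}\label{S:PDE}

We consider a sequence of equations $u_i-\partial^\ast a_i(\partial u_i)=f_i$ and regard the weight as a further unknown. A \emph{monotone coefficient} is a family $a=(a_x)_x$ of continuous maps $a_x:\cH_x\to\cH_x$ that takes measurable sections to measurable sections and satisfies
\begin{enumerate}
\item[(i)] $a_x(0)=0$ and $\la a_x(z)-a_x(z'),z-z'\ra\ge0$ for all $z,z'\in\cH_x$,
\item[(ii)] $\sup_x\sup_{|z|\le R}|a_x(z)|<\infty$ for every $R>0$,
\item[(iii)] $\la a_x(z),z\ra\to\infty$ as $|z|\to\infty$, uniformly in $x$.
\end{enumerate}
No rate of growth is prescribed. Examples are $|z|^{p-2}z$ for $1<p<\infty$, $(1+|z|^2)^{-1/2}z$ and $e^{|z|}z$. In this section $\|\cdot\|$ denotes the norm of $L_2(X,\nu_0)$ for solutions and data, and that of $L_2(X,m_0)$ for weights.

\begin{theorem}\label{T:PDE}
For $i\in\mathbb N$ let $a_i$ be a monotone coefficient, $f_i\in L_2(X,\nu_0)$ and $c_i>0$, and suppose that $S:=\sum_ic_i\|f_i\|^2<\infty$. Let $M_i>0$ be such that $c_i\la a_{i,x}(z),z\ra\le1$ implies $|z|\le M_i$. Then for every weight $w_\ast$ and every $\eps>0$ there are a weight $w\ge w_\ast$ with $\|w\|^2\le\|w_\ast\|^2+S+\eps$ and functions $u_i\in\cF_0$ such that
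\[\sum_ic_i\la a_i(\partial u_i),\partial u_i\ra\le1\qquad m\text{-a.e.}\]
and, for all $i$,
\begin{equation}\label{E:weak}
\int_X\la a_i(\partial u_i),\partial\varphi\ra\,dm+\int_X(u_i-f_i)\varphi\,d\nu_0=0,\qquad\varphi\in\cF_0.
\end{equation}
Moreover, each $u_i$ is a limit in $\cF_0$ of functions $v\in\cA$ with $|\partial v|\le M_i$.
\end{theorem}

The proof is based on an algebraic identity. Let $a$ be any map of a Hilbert space into itself, and put $e(z):=\la a(z),z\ra$. Expanding both sides shows that for $s,t>0$,
\begin{equation}\label{E:key}
\la sa(z)-ta(z'),sz-tz'\ra=st\la a(z)-a(z'),z-z'\ra+(s-t)\big(se(z)-te(z')\big).
\end{equation}

Let $\cK_n$ be the set of weights $w$ for which there are $u_1[w],\dots,u_n[w]\in\cF_0$ that satisfy (\ref{E:weak}) and
\[E_n[w]:=\sum_{i\le n}c_ie_i[w]\le1,\qquad\text{where }e_i[w]:=\la a_i(\partial u_i[w]),\partial u_i[w]\ra\ge0.\]
Put $\cK:=\bigcap_n\cK_n$. The first lemma justifies the notation.

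\begin{lemma}\label{L:compare}
For $w,w'\in\cK_n$ and $i\le n$ we have $\int w^2e_i[w]\,dm_0\le\|f_i\|^2$ and
\begin{equation}\label{E:compare}
\|u_i[w]-u_i[w']\|^2+\int_X(w-w')\big(we_i[w]-w'e_i[w']\big)\,dm_0\le0.
\end{equation}
In particular, $u_i[w]$ is unique, and $w\mapsto u_i[w]$ is continuous from $\cK_n\subset L_2(X,m_0)$ to $L_2(X,\nu_0)$.
\end{lemma}

\begin{proof}
The first term in (\ref{E:weak}) equals $\int\la wa_i(Du_i/w),D\varphi\ra\,dm_0$. The choice $\varphi=u_i[w]$ gives the first estimate. For (\ref{E:compare}) test both equations with $u_i[w]-u_i[w']$, subtract, and use (\ref{E:key}) with $s=w(x)$ and $t=w'(x)$. Continuity follows because $0\le e_i\le1/c_i$.
\end{proof}

\begin{lemma}\label{L:closed}
Each $\cK_n$ is closed in $L_2(X,m_0)$.
\end{lemma}

\begin{proof}
Let $w_k\in\cK_n$ converge to $w$, put $m=w^2m_0$, and fix $i\le n$. By (\ref{E:compare}) the functions $u^k:=u_i[w_k]$ converge in $L_2(X,\nu_0)$ to some $u$. The sections $z_k:=Du^k/w_k$ and $y_k:=a_i(z_k)$ are uniformly bounded. Along a subsequence, which we take to be the same for all $i\le n$, they have weak$^\ast$ limits $z$ and $y$. Then $w_kz_k\to wz$ and $w_ky_k\to wy$ weakly in $\cL_2(m_0)$. Hence $u\in\cF_0$, $Du=wz$, and (\ref{E:weak}) holds for $u$ with $y$ in place of $a_i(\partial u)$. It follows that
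\[\int_Xw_k^2\la y_k,z_k\ra\,dm_0=\int_X(f_i-u^k)u^k\,d\nu_0\longrightarrow\int_X(f_i-u)u\,d\nu_0=\int_X\la y,z\ra\,dm.\]
Since $w_k^2\to w^2$ in $L_1(X,m_0)$, the integrals $\int\la y_k,z_k\ra\,dm$ have the same limit. So for every bounded section $\zeta$,
\[\int_X\la y-a_i(\zeta),z-\zeta\ra\,dm=\lim_k\int_X\la y_k-a_i(\zeta),z_k-\zeta\ra\,dm\ge0.\]
Following Minty, we take $\zeta=z+t(y-a_i(z))$, divide by $t$ and let $t\downarrow0$. This gives $y=a_i(z)$. Now $\la y_k-y,z_k-z\ra\ge0$, and therefore
\[\int_B\la y,z\ra\,dm\le\liminf_k\int_B\la y_k,z_k\ra\,dm\]
for all Borel sets $B$. Multiplying by $c_i$ and summing over $i\le n$ yields $E_n[w]\le1$.
\end{proof}

\begin{lemma}\label{L:finite}
For every weight $g$ and every $n$ there is some $w_n\in\cK_n$ with $w_n\ge g$ such that $E_n[w_n]=1$ a.e.\ on $\{w_n>g\}$.
\end{lemma}

\begin{proof}
Equip $\cH_x^n$ with the scalar product $\la z,z'\ra_c:=\sum_{i\le n}c_i\la z_i,z_i'\ra$, and set
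\[A_x(z):=(a_{i,x}(z_i))_{i\le n},\qquad E_x(z):=\la A_x(z),z\ra_c.\]
By monotonicity, $E_x(tz)\ge tE_x(z)\ge0$ for $t\ge1$. There are constants $0<R_0<R_1$, independent of $x$, such that $E_x(z)<1$ if $|z|_c\le R_0$ and $E_x(z)>1$ if $|z|_c>R_1$. Consequently, for each $\xi\in\cH_x^n$ there is exactly one number $s=N_x(\xi)$ with
\begin{equation}\label{E:compl}
s\ge g(x),\qquad E_x(\xi/s)\le1,\qquad(s-g(x))(1-E_x(\xi/s))=0,
\end{equation}
namely the least $s$ satisfying the first two conditions. This description shows that $N_x(\xi(x))$ is measurable for measurable sections $\xi$, and that
\[\max\{g(x),|\xi|_c/R_1\}\le N_x(\xi)\le\max\{g(x),|\xi|_c/R_0\}.\]
These bounds and the uniqueness in (\ref{E:compl}) imply that $N_x$ is continuous. Define
\[\widehat A_x(\xi):=N_x(\xi)\,A_x\big(\xi/N_x(\xi)\big).\]
Since $A_x$ is evaluated only in the ball of radius $R_1$, we have $|\widehat A_x(\xi)|_c\le C(g(x)+|\xi|_c)$. With $s=N_x(\xi)$, (\ref{E:compl}) also gives
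\[\la\widehat A_x(\xi),\xi\ra_c=s^2E_x(\xi/s)\ge s^2-g(x)^2\ge R_1^{-2}|\xi|_c^2-g(x)^2.\]

The map $\widehat A_x$ is monotone. To see this, let $s=N_x(\xi)\ge t=N_x(\xi')$ and apply (\ref{E:key}) to $A_x$ with $z=\xi/s$ and $z'=\xi'/t$. The last term in (\ref{E:key}) vanishes if $s=t$. If $s>t$, then $E_x(z)=1\ge E_x(z')$, and that term is at least $(s-t)^2$.

It follows that the operator from $\cF_0^n$ to its dual which takes $u=(u_i)_{i\le n}$ to the functional
\[\varphi\mapsto\int_X\la\widehat A(Du),D\varphi\ra_c\,dm_0+\sum_{i\le n}c_i\int_X(u_i-f_i)\varphi_i\,d\nu_0\]
is bounded, monotone and coercive. It is hemicontinuous by dominated convergence. By the Browder--Minty theorem \cite[Theorem 26.A]{Ze} it has a zero $u$. The weight $w_n(x):=N_x(Du(x))$ has the required properties, with $u_i[w_n]=u_i$.
\end{proof}

\begin{lemma}\label{L:retract}
For every weight $g$ there is some $\overline g\in\cK$ with $\overline g\ge g$ and $\|\overline g\|^2\le\|g\|^2+S$ such that
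\begin{equation}\label{E:stable}
\|\overline g-w\|^2\le\int_X(g-w)g\,dm_0\qquad\text{for all $w\in\cK$ with $w\le g$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $w_n$ be as in Lemma \ref{L:finite}, and let $k>n$. Where $w_k>w_n$ we have $E_k[w_k]=1$, and where $w_n>w_k$ we have $E_n[w_n]=1$. Hence
\[(w_k-w_n)^2\le(w_k-w_n)\big(w_kE_k[w_k]-w_nE_n[w_n]\big).\]
After integration, the terms with $i\le n$ on the right are nonpositive by (\ref{E:compare}). Thus
\[\|w_k-w_n\|^2\le\sum_{n<i\le k}c_i\int_Xw_k^2e_i[w_k]\,dm_0\le\sum_{i>n}c_i\|f_i\|^2.\]
So $(w_n)_n$ has a limit $\overline g\ge g$, which lies in $\cK$ by Lemma \ref{L:closed}. The bound on its norm follows from $w_n^2\le g^2+w_n^2E_n[w_n]$.

If $w\in\cK$ and $w\le g$, then
\[(w_n-w)^2\le(w_n-w)\big(w_nE_n[w_n]-wE_n[w]\big)+(g-w)g,\]
as one checks separately on $\{w_n>g\}$ and on $\{w_n=g\}$. Integrate, use (\ref{E:compare}) and let $n\to\infty$ to obtain (\ref{E:stable}).
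\end{proof}

\begin{proof}[Proof of Theorem \ref{T:PDE}]
The weight $w^{(0)}:=\overline{w_\ast}$ has all the required properties except possibly the last one. Let $(i(k))_{k\ge1}$ be a sequence in which every index occurs infinitely often, and let $\delta>0$. Suppose that $w^{(k-1)}\in\cK$ is given. Put $i=i(k)$ and $u=u_i[w^{(k-1)}]$, so that $|Du|\le M_iw^{(k-1)}$. For $v_k\in\cA$ the weight
\[g_k:=\max\{w^{(k-1)},|Dv_k|/M_i\}\]
satisfies $0\le g_k-w^{(k-1)}\le|D(v_k-u)|/M_i$. Set $w^{(k)}:=\overline{g_k}$. By (\ref{E:stable}) and the density of $\cA$ in $\cF_0$, we can choose $v_k$ such that
\[\|v_k-u\|\le1/k\qquad\text{and}\qquad\|w^{(k)}-w^{(k-1)}\|\le2^{-k}\delta.\]

The weights $w^{(k)}$ increase to some $w\in\cK$, which obeys the stated bound if $\delta$ is small. Fix $i$ and let $k\to\infty$ with $i(k)=i$. Then $|Dv_k|\le M_iw$, and $v_k\to u_i[w]$ in $L_2(X,\nu_0)$ by Lemma \ref{L:compare}. The convergence therefore holds weakly in $\cF_0$, and suitable convex combinations converge strongly.
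\end{proof}

\section{Approximation by functions with bounded gradient}\label{S:approx}

We now prove Theorem \ref{T:main}. According to Theorem \ref{T:PDE}, keeping the energy density of one solution below a level $\Lambda^n$ costs mass of order $\Lambda^{-n}$. We will see that, up to constant factors, far fewer than $\Lambda^n$ equations describe all Young functions below that level.

For each rational $r>1$ fix a positive integer $\ell=\ell(r)$ such that
\[\Lambda:=r^\ell>\ell+1,\]
and a continuous nondecreasing function $\chi$ that equals $0$ on $[0,r]$ and $1$ on $[r^2,\infty)$. For $k\in\mathbb Z$ and $n\in\mathbb N$ let $\mathcal T(r,k,n)$ be the set of sequences $\tau=(\tau_0,\dots,\tau_n)$ with $\tau_0=r^k$ and $\tau_{j+1}/\tau_j\in\{1,r,\dots,r^\ell\}$. It has $(\ell+1)^n$ elements. Put
\[\psi_\tau(s):=\max_{0\le j\le n}\frac{\Lambda^j}{\tau_j}\,\chi\Big(\frac s{\tau_j}\Big),\qquad s\ge0.\]
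This function is continuous and nondecreasing. It vanishes near zero and is a positive constant for large $s$.

\begin{lemma}\label{L:net}
Given a Young function $\Phi$ and a rational $r>1$, there is some $k\in\mathbb Z$ such that for every $n$ one can find $\tau\in\mathcal T(r,k,n)$ with
\begin{align}
t\psi_\tau(rt)&\le\Phi(t)&&\text{for all }t\ge0,\label{E:below}\\
\Phi(s/r^3)&\le1+\Lambda s\psi_\tau(s)&&\text{whenever }s\psi_\tau(s)\le\Lambda^n.\label{E:above}
\end{align}
\end{lemma}

\begin{proof}
Let $t_j:=\max\{t:\Phi(t)\le\Lambda^j\}\in(0,\infty)$. Convexity gives $t_j\le t_{j+1}\le\Lambda t_j$, and also $\Phi(t)\ge\Lambda^jt/t_j$ for $t>t_j$. Let $\tau_j$ be the least integer power of $r$ with $\tau_j\ge t_j$, and define $k$ by $\tau_0=r^k$. Then $(\tau_0,\dots,\tau_n)\in\mathcal T(r,k,n)$.

If $\chi(rt/\tau_j)>0$, then $t>\tau_j\ge t_j$ and so $\Lambda^jt/\tau_j\le\Phi(t)$. This proves (\ref{E:below}).

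If $s\ge r^2\tau_j$, then $s\psi_\tau(s)>\Lambda^j$. Under the hypothesis of (\ref{E:above}) there is thus a least $j\le n$ with $s<r^2\tau_j$. For this $j$ we have $s/r^3<t_j$, so $\Phi(s/r^3)\le\Lambda^j$. By minimality, either $j=0$ or $s\psi_\tau(s)>\Lambda^{j-1}$.
\end{proof}

\emph{Choice of the measure}. Let $w_\ast$ be given by Lemma \ref{L:test} for $\eps/3$, and let $\mathcal D$ be a countable dense subset of $L_2(X,\nu_0)$. Consider the countably many labels $\sigma=(r,k,\lambda,f)$, where $r>1$ is rational, $k\in\mathbb Z$, $\lambda$ is a positive integer and $f\in\mathcal D$. Since $\Lambda>\ell+1$, we can choose integers $n=n(\sigma)$ so large that
\begin{equation}\label{E:count}
\sum_\sigma\lambda\,\|f\|_{L_2(X,\nu_0)}^2\Big(\frac{\ell+1}\Lambda\Big)^{n}<\frac\eps3.
\end{equation}
For each pair $i=(\sigma,\tau)$ with $\tau\in\mathcal T(r,k,n(\sigma))$ set
\[a_i(z):=\frac{\psi_\tau(|z|)}{\lambda|z|}\,z,\quad f_i:=f,\quad c_i:=\lambda\Lambda^{-n},\quad M_i:=\max\{s:s\psi_\tau(s)\le\Lambda^n\},\]
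with $a_i(0):=0$. Each $a_i$ is the gradient of a convex function and is a monotone coefficient. The sum in (\ref{E:count}) is the number $S$ of Theorem \ref{T:PDE}. From now on $w$ is the weight provided by that theorem for $\eps/3$, so that $m(X)<m_0(X)+\eps$. It does not depend on $\nu$, which we now fix according to (\ref{E:nu}).

We first approximate with a loss in the constants, and then remove the loss.

\begin{lemma}\label{L:coarse}
Let $u\in W^{1,1}$ be bounded, let $\Phi$ be a Young function with $I:=\int\Phi(|\partial u|)\,dm<\infty$, and let $r>1$ be rational. Then there is a sequence $(v_\lambda)_\lambda\subset\cA_m$ converging to $u$ in $L_2(X,\nu_0)$ such that
\[\sup_\lambda\int_X\Phi(|\partial v_\lambda|/r^3)\,dm<\infty.\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L_2(X,\nu_0)$. Given $\lambda$, choose $f\in\mathcal D$ with $\lambda\|u-f\|^2\le1$. Take $k$ from Lemma \ref{L:net}, put $\sigma=(r,k,\lambda,f)$, and take $\tau$ from the same lemma for $n=n(\sigma)$. Let $v:=u_i$ be the solution with index $i=(\sigma,\tau)$, and write $\psi:=\psi_\tau$ and $s:=|\partial v|$.

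The section $a_i(\partial v)$ is bounded, so by Lemma \ref{L:W11} (i) equation (\ref{E:weak}) extends to $\varphi=u$. Subtracting the equations for $\varphi=v$ and $\varphi=u$ gives
\[\int_Xs\psi(s)\,dm+\lambda\int_X(v-f)(v-u)\,d\nu_0\le\int_X\psi(s)|\partial u|\,dm.\]
On the left we use $2(v-f)(v-u)\ge(v-u)^2-(u-f)^2$. On the right we distinguish the cases $|\partial u|\le s/r$ and $s<r|\partial u|$, and obtain from (\ref{E:below}) that
\[\psi(s)|\partial u|\le r^{-1}s\psi(s)+\Phi(|\partial u|).\]
Consequently,
\[\Big(1-\frac1r\Big)\int_Xs\psi(s)\,dm+\frac\lambda2\|v-u\|^2\le I+\frac12.\]

By the last assertion of Theorem \ref{T:PDE} and bounded convergence, some $v_\lambda\in\cA$ with $|\partial v_\lambda|\le M_i$ satisfies the same estimate with $I+1$ on the right. Then $\|v_\lambda-u\|^2\le2(I+1)/\lambda$. By the definition of $M_i$ we may apply (\ref{E:above}), which yields
\[\int_X\Phi(|\partial v_\lambda|/r^3)\,dm\le m(X)+\frac{\Lambda r}{r-1}(I+1).\]
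The right hand side does not depend on $\lambda$.
\end{proof}

\begin{lemma}\label{L:sharp}
Let $u$ and $\Phi$ be as in Lemma \ref{L:coarse}, and let $\delta>0$. Then there is some $v\in\cA_m$ with $|v|\le\|u\|_\infty$, $\|v-u\|_{1,1}<\delta$ and
\[\int_X\Phi(|\partial v|)\,dm\le\int_X\Phi(|\partial u|)\,dm+\delta.\]
\end{lemma}

\begin{proof}
We may assume $u\neq0$. Choose a rational $r>1$ such that $\theta:=r^{-3}$ satisfies $(1-\theta)\|u\|_{1,1}<\delta$. By the theorem of de la Vall\'ee Poussin there is a finite Young function $\Theta$ with $\Theta(t)/t\to\infty$ such that $\Psi(|\partial u|)$ is integrable, where $\Psi(t):=\Theta(t+\Phi(t))$. Apply Lemma \ref{L:coarse} to the Young function $\Psi$, and let $T$ be a smooth contraction with $T(u)=u$ and $|T|\le\|u\|_\infty/\theta$.

The functions $\theta T(v_\lambda)$ converge to $\theta u$ in $L_1(X,\nu)$. For some $C$ they all lie in the convex set
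\[\Big\{v\in\cA_m:|v|\le\|u\|_\infty,\ \int_X\Psi(|\partial v|)\,dm\le C\Big\},\]
on which both $|\partial v|$ and $\Phi(|\partial v|)$ are uniformly integrable. By (M) this set contains a sequence $(v_j')_j$ converging to $\theta u$ in $W^{1,1}$, and we may assume that the gradients converge a.e. Now $\Phi$ is continuous at $\theta t$ whenever $\Phi(t)<\infty$. Hence Vitali's theorem gives
\[\lim_j\int_X\Phi(|\partial v_j'|)\,dm=\int_X\Phi(\theta|\partial u|)\,dm\le\int_X\Phi(|\partial u|)\,dm.\]
Take $v=v_j'$ with $j$ large.
\end{proof}

A separation argument makes the approximation independent of $\Phi$.

\begin{proposition}\label{P:major}
For every $u\in W^{1,1}$ and $\kappa>0$ there is some $v\in\cA_m$ with $\|v-u\|_{1,1}<\kappa$ such that for all Young functions $\Phi$,
\[\int_X\Phi(|v|)\,d\nu\le\int_X\Phi(|u|+\kappa)\,d\nu,\qquad\int_X\Phi(|\partial v|)\,dm\le\int_X\Phi(|\partial u|+\kappa)\,dm.\]
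\end{proposition}

\begin{proof}
By Lemma \ref{L:W11} (ii) we may assume that $u$ is bounded. Every Young function is an increasing limit of positive linear combinations of the functions $s\mapsto(s-t)_+$, $t\ge0$, so it suffices to consider these.

Let $U:=\{|u|>\|u\|_\infty-\kappa/2\}$ and $\delta:=\min\{\kappa,\kappa\nu(U)/2\}>0$. Let $J$ be the closed interval of all real $t$ with $0\le t\le\|\partial u\|_\infty+\kappa/2$; it may be unbounded. Consider the convex set
\[\mathcal B:=\{v\in\cA_m:|v|\le\|u\|_\infty,\ \|v-u\|_{1,1}<\delta,\ |\partial v|\in J\text{ a.e.}\}.\]
It is nonempty by Lemma \ref{L:sharp}, applied to the Young function that equals $s$ for $s\in J$ and is infinite elsewhere. Every $v\in\mathcal B$ satisfies the first inequality. Indeed, for $t\le\|u\|_\infty$ we have
\[\int_X(|v|-t)_+\,d\nu\le\int_X(|u|-t)_+\,d\nu+\frac\kappa2\nu(U)\le\int_X(|u|+\kappa-t)_+\,d\nu,\]
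and for larger $t$ the left hand side vanishes.

For the second inequality we may assume $m\neq0$. The function $G(t):=\int(|\partial u|+\kappa-t)_+\,dm$ is continuous, and
\begin{equation}\label{E:G}
G(t)>\int_X(|\partial u|-t)_+\,dm\ge0,\qquad t\in J.
\end{equation}
For $v\in\mathcal B$ the function
\[q_v(t):=\frac1{G(t)}\int_X(|\partial v|-t)_+\,dm\]
is continuous with compact support in $J$, and it depends convexly on $v$. We need some $v\in\mathcal B$ with $q_v\le1$.

Suppose there is none. Then the convex set $\{q\in C_0(J):q\ge q_v\text{ for some }v\in\mathcal B\}$ does not meet the open unit ball of $C_0(J)$. By the Hahn--Banach and Riesz theorems there is a measure $\varrho$ on $J$ of total variation one with $\int q\,d\varrho\ge1$ on this set. The set is stable under addition of nonnegative functions, so $\varrho$ is a probability measure. Define a Young function by
\[\Phi(s):=\int_J\frac{(s-t)_+}{G(t)}\,\varrho(dt)\quad\text{for }s\in J,\qquad\Phi(s):=\infty\quad\text{otherwise}.\]
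By Fubini's theorem and (\ref{E:G}), $\int\Phi(|\partial u|)\,dm<1$. Lemma \ref{L:sharp} now provides $v\in\mathcal B$ with $\int q_v\,d\varrho=\int\Phi(|\partial v|)\,dm<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $u_n$ be given by Proposition \ref{P:major} for the function $(1-1/n)u$ and $\kappa=n^{-2}$. Then $u_n\to u$ in $W^{1,1}$. For every Young function, convexity gives
\[\int_X\Phi(|\partial u_n|)\,dm\le\int_X\Phi(|\partial u|)\,dm+\frac1n\Phi\Big(\frac1n\Big)m(X),\]
and the last term tends to zero. The matching bound for the lower limit follows from Fatou's lemma, since $\Phi$ is lower semicontinuous. The integrals of $\Phi(|u_n|)$ are treated in the same way.
\end{proof}

\section{Applications to SPDE}\label{S:SPDE}

Theorem \ref{T:main} allows us to extend \cite[Theorem 8.1]{HRT} to all $1<p<\infty$. The method is the standard variational one, \cite{KR,PR}. What $H=W$ adds is uniqueness among all weakly differentiable solutions, although the equation is tested only against core functions.

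Let $m$ and $\nu$ be as in Theorem \ref{T:main}, $1<p<\infty$ and $1/p+1/q=1$. Put $H:=L_2(X,\nu)$ and
\[V:=\{u\in W^{1,1}\cap H:\partial u\in\cL_p(m)\},\qquad\|u\|_V:=\|u\|_H+\|\partial u\|_{\cL_p(m)}.\]
As a closed subspace of $H\times\cL_p(m)$, the space $V$ is separable and reflexive. By Theorem \ref{T:main}, $\cA_m$ is dense in $V$ and in $H$. Let $a:\cL_p(m)\to\cL_q(m)$ be hemicontinuous, and assume that there are $c,C>0$ such that for all $u,v\in V$,
\begin{gather*}
\|a(\partial u)\|_{\cL_q(m)}\le C\big(1+\|\partial u\|_{\cL_p(m)}^{p-1}\big),\qquad
\int_X\la a(\partial u)-a(\partial v),\partial u-\partial v\ra\,dm\ge0,\\
\int_X\la a(\partial u),\partial u\ra\,dm\ge c\|\partial u\|_{\cL_p(m)}^p-C\big(1+\|u\|_H^2\big).
\end{gather*}
Let $B$ be an $H$-valued Wiener process with trace class covariance, relative to a filtration satisfying the usual conditions. We consider
\begin{equation}\label{E:SPDE}
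du(t)=\partial^\ast a(\partial u(t))\,dt+dB(t),\qquad u(0)=u_0,
\end{equation}
on a finite interval $[0,t_0]$. A \emph{solution} is a continuous adapted $H$-valued process $u$ such that, almost surely, $u\in L_p(0,t_0;V)$ and
\[(u(t)-u_0-B(t),\varphi)_H=-\int_0^t\int_X\la a(\partial u(s)),\partial\varphi\ra\,dm\,ds,\qquad t\le t_0,\ \varphi\in\cA_m.\]

\begin{theorem}
Let $u_0$ be measurable at time zero with $\mathbb E\|u_0\|_H^2<\infty$. Then (\ref{E:SPDE}) has a unique solution, and
\begin{equation}\label{E:moment}
\mathbb E\Big[\sup_{t\le t_0}\|u(t)\|_H^2+\int_0^{t_0}\|\partial u(t)\|_{\cL_p(m)}^p\,dt\Big]<\infty.
\end{equation}
\end{theorem}

\begin{proof}
Since $\cA_m$ is dense in $V$, every solution satisfies (\ref{E:SPDE}) in $V^\ast$. Pathwise, the difference of two solutions lies in $L_p(0,t_0;V)$ and has its derivative in $L_q(0,t_0;V^\ast)$. By the chain rule for the triple $V\subset H\subset V^\ast$ and monotonicity, its $H$-norm does not increase. This proves uniqueness, path by path.

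For $R\in\mathbb N$ let $K_R$ be the gradient of the convex function $\frac1p(\|u\|_H-R)_+^p$ on $H$. The operator $A_Ru:=-\partial^\ast a(\partial u)+K_Ru$ from $V$ to $V^\ast$ is monotone and hemicontinuous. With positive constants depending on $R$ it satisfies
\[\|A_Ru\|_{V^\ast}\le C'(1+\|u\|_V^{p-1}),\qquad(A_Ru)(u)\ge c'\|u\|_V^p-C'(1+\|u\|_H^2).\]
Under these conditions $du+A_Ru\,dt=dB$, $u(0)=u_0$, has a solution $u_R$, \cite[Theorem 4.2.4]{PR}. Since $(K_Ru,u)_H\ge0$, It\^o's formula \cite[Theorem 4.2.5]{PR} and the inequalities of Burkholder and Gronwall bound the expectation in (\ref{E:moment}) for $u_R$, uniformly in $R$.

Hence the events $\Omega_R:=\{\sup_t\|u_R(t)\|_H\le R\}$ have probabilities tending to one. On $\Omega_R$ the path of $u_R$ solves (\ref{E:SPDE}), and also the equation for every $R'\ge R$. So $u_{R'}=u_R$ there by pathwise uniqueness. Thus $u:=\lim_Ru_R$ is a solution, and (\ref{E:moment}) follows from Fatou's lemma.
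\end{proof}

\begin{examples}
The choice $a(\xi)=|\xi|^{p-2}\xi$ gives the stochastic $p$-Laplace equation for every $1<p<\infty$ and every regular Dirichlet form, with no Poincar\'e inequality. By Examples \ref{Ex:data} (ii), on a Sierpinski carpet $H$ may be the $L_2$-space of the Hausdorff measure.
\end{examples}

\section{Counterexamples}\label{S:counter}

We first show that neither part of Corollary \ref{C:HW} (i) holds for a prescribed measure. The first example follows the idea of Hamza's condition \cite[Section 3.1]{FOT}, see also \cite{DMS}. The second is a variant of the sector examples of Zhikov, cf.\ \cite{Zh98}. In both we take $\cA=\cC$ and $\nu=\nu_0=m_0$.

\begin{examples}\mbox{}
\begin{enumerate}
\item[(i)] Let $X=[0,1]$ and $\cE(u)=\int(u')^2dx$ on $H^1(0,1)$. Put $U_n:=\bigcup_{j=0}^{n-1}(j/n,(j+2^{-n})/n)$, a set of length $2^{-n}$, and
\[\rho(x):=\inf\big(\{1\}\cup\{2^{-n^2}:x\in U_n\}\big).\]
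By the Borel--Cantelli lemma $\rho>0$ a.e. Let $m=m_0=\rho\,dx$. The functions with bounded $u'/\sqrt\rho$ form a dense subalgebra of $H^1(0,1)$, so $m$ admits continuous coordinates in the sense of \cite[Section 7]{HRT}.

The functions $u_n(x):=x-2^n|U_n\cap[0,x]|$ tend to zero uniformly, while for $1\le p<2$,
\[\int_X|\partial u_n-\partial x|^p\,dm=2^{np}\int_{U_n}\rho^{1-p/2}\,dx\le2^{np-n^2(1-p/2)}\longrightarrow0.\]
Since $\partial x\neq0$, the gradient is not closable for any $p<2$. The same is true on every dense subspace of $H^1(0,1)$, because the norm of that space dominates $\|\cdot\|_{1,p}$.

\item[(ii)] Let $X$ be the closed unit ball in $\mathbb R^3$, $\cE$ the Dirichlet integral on $H^1$, and $m_0$ Lebesgue measure. For $w=1$ the identity $H=W$ is classical. The function
\[u(x):=\max\{-1,\min\{1,2x_3/|x|\}\}\]
is in $H^1$. For $w^2=1+\delta|\nabla u|^2$, with any $\delta>0$, it belongs to $W^{1,\infty}$. On the two cones $\{\pm2x_3>|x|\}$ we have $w=1$ and $u=\pm1$. If $p>3$, Morrey's inequality shows that convergence in $W^{1,p}$ implies uniform convergence on both cones. Functions continuous at the origin therefore cannot approximate $u$, and $H_0^{1,p}\neq W^{1,p}$.

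In particular, the conclusion of Theorem \ref{T:main}, unlike that of Lemma \ref{L:test}, does not pass to larger weights.
\end{enumerate}
\end{examples}

One might hope that a suitable measure also gives $L_p$-estimates for the gradients of solutions to linear equations, at least for $p$ near $2$ as in the theorem of Meyers \cite{Me63}. This is false in general.

\begin{proposition}
There is a strongly local regular Dirichlet form on a connected space such that, for every finite energy dominant measure $m$ and every $p\in(1,\infty)\setminus\{2\}$, the orthogonal projection $P$ of $\cL_2(m)$ onto the closure of $\partial\cC$ is unbounded in the norm of $\cL_p(m)$.
\end{proposition}

\begin{proof}
For even $n\ge4$ let $G_n$ be the standard Cayley graph of $(\mathbb Z/n\mathbb Z)^d$, where $d=n^2+1$. Join each $G_n$ to $G_{n+2}$ by one edge. Let $X$ be the resulting metric graph with edges of length one, and let $\cE(u)=\int(u')^2dx$. After orienting the edges, the space of $1$-forms is $L_2(X,dx)$. If $\rho>0$ is the density of the absolutely continuous part of $m$, the $\cL_p(m)$-norm of a form $\xi$ is $(\int|\xi|^p\rho^{1-p/2}dx)^{1/p}$. Suppose that $P$ has norm $C<\infty$ with respect to it. By duality we may assume $p<2$.

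Let $\xi$ be supported in $G_n$ and constant on each edge. Then $P\xi=P_n\xi$, where $P_n$ is the orthogonal projection onto the discrete gradients of $G_n$. Indeed, $\xi-P_n\xi$ is a circulation and hence orthogonal to all gradients. Up to an additive constant, the potential of $P_n\xi$ extends to an element of $\cC$ that is locally constant outside $G_n$. With $\omega_e:=\int_e\rho^{1-p/2}dx\in(0,\infty)$ we obtain
\[\sum_e|P_n\xi(e)|^p\omega_e\le C^p\sum_e|\xi(e)|^p\omega_e.\]
The group generated by translations and permutations of coordinates commutes with $P_n$ and acts transitively on the edges. Averaging over it, we may replace every $\omega_e$ by $1$. So $P_n$ has norm at most $2C$ on complex $\ell_p$.

Let $\vartheta\in(2\pi/n)\mathbb Z^d$, and consider forms with value $e^{i\vartheta\cdot y}z_j$ on the edge leaving $y$ in direction $j$. On these, $P_n$ acts by projecting $z\in\mathbb C^d$ orthogonally onto the line spanned by $\zeta=(e^{i\vartheta_j}-1)_j$. For $\vartheta=(\pi,2\pi/n,\dots,2\pi/n)$ we have $|\zeta_1|=2$ and $4/n\le|\zeta_j|\le2\pi/n$ for $j\ge2$. The choice $z=(1,0,\dots,0)$ gives
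\[2C\ge\frac{2\|\zeta\|_{\ell_p}}{\|\zeta\|_{\ell_2}^2}\ge\frac{2\,n^{2/p-1}}{1+\pi^2},\]
which is impossible for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBR}
C. Beznea, L. Beznea, M. R\"ockner, \emph{Nonlinear Dirichlet forms associated with quasiregular mappings}, arXiv:2311.01585.

\bibitem{CS03}
F. Cipriani, J.-L. Sauvageot, \emph{Derivations as square roots of Dirichlet forms}, J. Funct. Anal. 201 (2003), 78--120.

\bibitem{DU}
J. Diestel, J.J. Uhl, \emph{Vector Measures}, Math. Surveys 15, Amer. Math. Soc., Providence, 1977.

\bibitem{DMS}
S. Di Marino, G. Speight, \emph{The $p$-weak gradient depends on $p$}, Proc. Amer. Math. Soc. 143 (2015), 5239--5252.

\bibitem{Eb99}
A. Eberle, \emph{Uniqueness and Non-Uniqueness of Semigroups Generated by Singular Diffusion Operators}, Lecture Notes in Math. 1718, Springer, 1999.

\bibitem{FOT}
M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, de Gruyter, Berlin, 1994.

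\bibitem{GH}
N. Gigli, B.-X. Han, \emph{Independence on $p$ of weak upper gradients on RCD spaces}, J. Funct. Anal. 271 (2016), 1--11.

\bibitem{GN}
N. Gigli, F. Nobili, \emph{A first-order condition for the independence on $p$ of weak gradients}, arXiv:2112.12849.

\bibitem{Hino10}
M. Hino, \emph{Energy measures and indices of Dirichlet forms, with applications to derivatives on some fractals}, Proc. London Math. Soc. 100 (2010), 269--302.

\bibitem{HKM}
M. Hinz, D. Koch, M. Meinert, \emph{Sobolev spaces and calculus of variations on fractals}, arXiv:1805.04456.

\bibitem{HRT}
M. Hinz, M. R\"ockner, A. Teplyaev, \emph{Vector analysis for Dirichlet forms and quasilinear PDE and SPDE on metric measure spaces}, Stochastic Process. Appl. 123 (2013), 4373--4406, arXiv:1202.0743.

\bibitem{KR}
N.V. Krylov, B.L. Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math. 16 (1981), 1233--1277.

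\bibitem{Ku89}
S. Kusuoka, \emph{Dirichlet forms on fractals and products of random matrices}, Publ. Res. Inst. Math. Sci. 25 (1989), 659--680.

\bibitem{Kuw}
K. Kuwae, \emph{$(1,p)$-Sobolev spaces based on strongly local Dirichlet forms}, arXiv:2310.11652.

\bibitem{Le78}
D.R. Lewis, \emph{Finite dimensional subspaces of $L_p$}, Studia Math. 63 (1978), 207--212.

\bibitem{Me63}
N.G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{MS64}
N.G. Meyers, J. Serrin, \emph{$H=W$}, Proc. Nat. Acad. Sci. U.S.A. 51 (1964), 1055--1056.

\bibitem{PR}
C. Pr\'ev\^ot, M. R\"ockner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Math. 1905, Springer, 2007.

\bibitem{Ze}
E. Zeidler, \emph{Nonlinear Functional Analysis and its Applications II/B}, Springer, New York, 1990.

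\bibitem{Zh98}
V.V. Zhikov, \emph{Weighted Sobolev spaces}, Mat. Sb. 189 (1998), no. 8, 27--58.

\end{thebibliography}
\end{document}
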